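\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A central limit theorem in total variation]{A central limit theorem in total variation, with applications to randomly reinforced urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z_n)$ be adapted to a filtration $(\G_n)$, with a.s. limit $Z$, and let $D_n=\sqrt n\,(Z_n-Z)$. The central limit theorem of Berti, Crimaldi, Pratelli and Rigo and its later extensions give weak convergence of the conditional law of $D_n$ to a Gaussian kernel $\N(0,V)$. We prove that
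\begin{equation*}
\sup_A\,\bigl|P(D_n\in A\mid\G_n)-\N(0,V)(A)\bigr|\longrightarrow 0\quad\text{a.s.}
\end{equation*}
on the event where $V$ is nondegenerate and the errors in the usual conditions are square summable across scales. The $Z_n$ may be discrete and vector valued, and other normings are allowed. The condition on the quadratic variation is sharp: at every slower monotone rate, $Z$ can be singular. For multicolor randomly reinforced urns with equal means and time dependent reinforcement laws, no new assumption is needed. The limit composition has a density and, under third moments, the distance to a Gaussian law has the optimal order $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and motivations}\label{intro}

In an urn with reinforcement, as in many rules for sequential prediction, the quantity of interest converges to a random limit whose law is rarely known. Much of what can be said about that limit comes from a central limit theorem (CLT). This paper shows that such a CLT holds in a much stronger sense than the usual one, and locates the point where the stronger form breaks down.

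Take integrable real random variables $X_n$ adapted to a filtration $(\G_n)$. Write $Z_n=E(X_{n+1}\mid\G_n)$, $\Delta_k=Z_k-Z_{k-1}$ and $b_k=E(\Delta_k\mid\G_{k-1})$. If $Z_n\to Z$ a.s., put
\begin{equation*}
C_n=\sqrt n\,\Bigl(\frac1n\sum_{k=1}^nX_k-Z_n\Bigr),\qquad D_n=\sqrt n\,(Z_n-Z),\qquad W_n=C_n+D_n.
\end{equation*}
Berti, Crimaldi, Pratelli and Rigo \cite[Theorem 2]{BCPR} assume that $(X_n^2)$ is uniformly integrable, that $Eb_k^2=o(k^{-3})$, and that
\begin{gather*}
\text{(a)}\ \ \frac1{\sqrt n}E\max_{k\le n}k\abs{\Delta_k}\to0,\qquad
\text{(b)}\ \ \frac1n\sum_{k\le n}(X_k-Z_{k-1}-k\Delta_k)^2\overset P\to U,\\
\text{(c)}\ \ \sqrt n\,E\sup_{k\ge n}\abs{\Delta_k}\to0,\qquad
\text{(d)}\ \ n\sum_{k\ge n}\Delta_k^2\overset P\to V.
\end{gather*}
They prove that $C_n\to\N(0,U)$ stably and that $E(f(D_n)\mid\G_n)\overset P\to\N(0,V)(f)$ for bounded continuous $f$. It follows that $(C_n,D_n)\to\N(0,U)\times\N(0,V)$ and $W_n\to\N(0,U+V)$ stably.

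The statement on $D_n$ has a.s. versions; see \cite{C} and \cite[Remark 4]{BCPR}. It has also been extended in several directions. Fortini, Ng, Petrone, Rousseau and Wei \cite{FNPRW} allow vectors, normings $n^{\gamma/2}$, and drifts which are not absolutely summable. Battiston and Cappello \cite{BC} treat almost conditionally identically distributed sequences, and Fong and Yiu \cite{FY} treat parametric martingale posteriors. For two color urns with i.i.d. reinforcements, Zhang \cite{Z} obtains a strong approximation and a conditional functional CLT.

All these CLTs, and all the others we know of in this generality, concern weak convergence. This is a real limitation. If $Z$ is a parameter, the conditional law $\law(D_n\mid\G_n)$ is a rescaled posterior, and the benchmark is the Bernstein--von Mises theorem, which holds in total variation. Also, weak convergence rules out atoms of $Z$ (see \cite{AMS}, \cite{Z}) but does not provide a density.

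Our main result is Theorem \ref{main}. Under the assumptions of \cite{BCPR}, it yields the following (Corollary \ref{bcpr}). Let $H^*$ be the event where $V>0$ and
\begin{equation}\label{star}
\sum_k\Bigl\{E\bigl(k^2\Delta_k^4\wedge\sqrt k\abs{\Delta_k}\mid\G_{k-1}\bigr)+k^2b_k^2+\frac1k\Bigl(k\sum_{l>k}\Delta_l^2-V\Bigr)^2\Bigr\}<\infty.
\end{equation}
Then
\begin{equation*}
\law(D_n\mid\G_n)\longrightarrow\N(0,V)\quad\text{in total variation, a.s. on }H^*.
\end{equation*}
Conditionally on $H^*$, moreover, $Z$ has a density and the law of $W_n$ converges in total variation. No smoothness is required of the increments, which in an urn are typically discrete. Theorem \ref{main} itself covers vectors, all normings $n^{\gamma/2}$ and signed drifts. It also replaces the last term of \eqref{star} by a weaker requirement: the remaining quadratic variation has to be \emph{predictable} at a square summable rate.

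The restriction to an event cannot be removed. By \eqref{star}, an error of order $(\log n)^{-a}$ in (d) is harmless if $a>1/2$. For $a=1/2$, and indeed for every monotone rate at which the last series in \eqref{star} diverges, Theorem \ref{sharp} gives a martingale which meets all the assumptions of \cite{BCPR} and has a singular limit. The total variation distance is then $1$ for every $n$.

In the two concrete models of \cite{BCPR}, Poisson--Dirichlet sequences and multicolor randomly reinforced urns, Theorem \ref{main} applies with no further assumption. For urns we obtain convergence in total variation, a density for the limit composition, and the rate $n^{1-u/2}$ under moments of order $u\in(2,3]$ (Corollary \ref{urn}). Absolute continuity of the limit was proved in \cite{ZHCC} for i.i.d. integer valued reinforcements; see the discussion in \cite[Section 4]{Z}. In the i.i.d. case one can embed the colors in independent branching processes. That independence is lost when the reinforcement law depends on time, as it may here.

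A last note concerns the origin of the ideas. The proof rests on a nonasymptotic inequality (Lemma \ref{key}). It combines Lindeberg's replacement method with a quadratic correction of the test function, in the manner of the Bellman function proofs of Littlewood--Paley estimates. The closest result we know is the entropy bound for Brownian martingales of Eldan, Mikulincer and Zhai \cite[Section 2.2]{EMZ}, which is proved by Girsanov's theorem and suggested the form of our condition. Square Dini thresholds are classical for elliptic measures \cite{FJK}, and Fabes and Kenig \cite{FK} found diffusions with continuous coefficients and singular transition probabilities. Our counterexample is in the same spirit.

\section{Conditional laws and total variation}\label{prel}

We work on a probability space with a filtration $(\G_n:n\ge0)$, and $\G_\infty=\sigma(\cup_n\G_n)$. The Euclidean norm and inner product of vectors, matrices and tensors are $\abs\cdot$ and $\langle\cdot,\cdot\rangle$. Symmetric matrices are ordered as quadratic forms, $I$ is the identity, and $v>0$ means that $v$ is positive definite. The Gaussian law on $\R^d$ with mean $x$ and covariance $v$ is $\N(x,v)$, and
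\begin{equation*}
\norm{\mu-\nu}=\sup_A\abs{\mu(A)-\nu(A)}.
\end{equation*}
The map $(x,v)\mapsto\N(x,v)$ is continuous for this distance on $\{v>0\}$. A sequence $Y_n$ converges \emph{stably} to a random probability measure $N$ if $P(Y_n\in\cdot\mid K)\to E(N(\cdot)\mid K)$ weakly for every event $K$ with $P(K)>0$.

Two standard facts will be used.
\begin{itemize}
\item[(F1)] If $\xi_n\to\xi$ a.s. and the $\xi_n$ are uniformly bounded, then $E(\xi_n\mid\G_n)\to E(\xi\mid\G_\infty)$ a.s.; see \cite{BD}.
\item[(F2)] If $\xi_k\ge0$ is adapted, then $\sum\xi_k<\infty$ a.s. on $\{\sum E(\xi_k\mid\G_{k-1})<\infty\}$. The two series a.s. converge or diverge together if $E\sup_k\xi_k<\infty$.
\end{itemize}

Call a sequence $(x_n)$ \emph{negligible} if $x_n\to0$ and $\sum_n\abs{x_n}^2/n<\infty$.

\begin{lem}\label{tail}
Let $p>0$ and let $(y_k)$ be an adapted sequence of random vectors. The sequence $n^p\sum_{k>n}y_k$ is well defined and negligible
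\begin{itemize}
\item[(i)] on the event $\{\sum k^p\abs{y_k}<\infty\}$;
\item[(ii)] a.s. on $\{\sum k^{2p}E(\abs{y_k}^2\mid\G_{k-1})<\infty\}$, provided $E(y_k\mid\G_{k-1})=0$.
\end{itemize}
\end{lem}
\begin{proof}
In case (i), $x_n=n^p\sum_{k>n}\abs{y_k}$ tends to $0$, and $\sum x_n/n<\infty$ by exchanging the sums. In case (ii), stop just before the series exceeds a given constant. We may then assume $\sum k^{2p}E\abs{y_k}^2<\infty$. Hence $\sum k^py_k$ converges a.s., and summation by parts gives $n^p\sum_{k>n}y_k\to0$. Finally,
\begin{equation*}
E\sum_nn^{2p-1}\Bigl|\sum_{k>n}y_k\Bigr|^2=\sum_kE\abs{y_k}^2\sum_{n<k}n^{2p-1}<\infty.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{smooth}
Let $p>0$ and let $(y_n)$ be adapted. There is a predictable sequence $(y_n')$ such that, whenever $\sum n^{2p-1}\abs{y_n-y}^2<\infty$ for some (random) $y$,
\begin{equation*}
n^p(y_n'-y)\to0\quad\text{and}\quad\sum_nn^{2p+1}\abs{y_n'-y_{n-1}'}^2<\infty.
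\end{equation*}
\end{lem}
\begin{proof}
Let $a_j$ be the average of $y_n$ over $2^{j-1}<n\le2^j$. By Jensen's inequality, $\sum_j4^{jp}\abs{a_j-y}^2<\infty$. Take $y_n'=0$ for $n\le4$ and
\begin{equation*}
y_n'=a_{j-1}+(2^{-j}n-1)(a_j-a_{j-1})\quad\text{for }2^j<n\le2^{j+1},\ j\ge2.
\end{equation*}
For $j\ge3$, the increments on the $j$-th block equal $2^{-j}(a_j-a_{j-1})$. Both claims follow.
\end{proof}

The next lemma is the main tool. In it, $v_k$ is a forecast of the variance still to come, $s_k$ is a smoothing scale, and $c$ denotes constants which depend only on $d$.

\begin{lem}\label{key}
Fix $n$. Let $(Y_k,v_k,s_k)_{k\ge n}$ be adapted, with $Y_k\in\R^d$, $v_k$ a symmetric matrix and $s_k\in\R$. For $k>n$, let $\delta_k>0$ be $\G_{k-1}$-measurable. Let $\tau\ge n$ be a stopping time such that $s_n>0$ and $v_n\ge2s_nI$ on $\{\tau>n\}$, and
\begin{equation}\label{adm}
v_k\ge2s_{k-1}I,\qquad0<s_k\le s_{k-1}-\delta_k\qquad\text{on }\{\tau>k\},\ k>n.
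\end{equation}
Put $y_k=Y_k-Y_{k-1}$, $\eta_k=v_k-v_{k-1}$, $E_k(\cdot)=E(\,\cdot\,\one_{\{\tau>k\}}\mid\G_{k-1})$ and
\begin{gather*}
e_k=\frac1{\delta_k}\Bigl\{\abs{E_ky_k}^2+\frac{\abs{E_k(y_ky_k^T+\eta_k)}^2}{s_{k-1}}+\frac{\bigl(E_k(\abs{y_k}^3+\abs{y_k}\abs{\eta_k})\bigr)^2}{s_{k-1}^2}\Bigr\},\\
r_k=s_{k-1}^{-2}\,E_k\bigl(\abs{y_k}^4+\abs{\eta_k}^2+\delta_k^2\bigr),
\end{gather*}
with $e_k=r_k=0$ where $P(\tau>k\mid\G_{k-1})=0$. Assume $r_k<\infty$ a.s. Given a random vector $Y$, let $\Lambda=\{\tau=\infty,\ Y_k\to Y,\ v_k\to0\}$. Then, a.s. on $\{\tau>n\}$,
\begin{equation*}
\norm{\law(Y\mid\G_n)-\N(Y_n,v_n)}\le c\,\Bigl\{E\Bigl(\sum_{k>n}e_k\Bigm|\G_n\Bigr)^{1/2}+E\Bigl(\sum_{k>n}r_k\Bigm|\G_n\Bigr)+P(\Lambda^c\mid\G_n)\Bigr\}.
\end{equation*}
\end{lem}
\begin{proof}
Write $T_wh(x)=\N(x,w)(h)$, and $T_t=T_{tI}$ for a scalar $t$. Let $\xi$ be a standard Gaussian vector and $h$ a bounded Borel function. Bessel's inequality for $h(x+\sqrt t\,\xi)$ and the orthonormal system $1,\xi_1,\ldots,\xi_d$ gives
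\begin{equation}\label{bessel}
T_t(h^2)\ge(T_th)^2+t\,\abs{\nabla T_th}^2.
\end{equation}
Differentiating the Gaussian density and using Cauchy--Schwarz,
\begin{equation}\label{der}
\abs{\nabla^jT_wh}\le c\,s^{-j/2}\bigl(T_w(h^2)\bigr)^{1/2}\qquad\text{if }w\ge sI,\ 0\le j\le4.
\end{equation}
Also, $\frac d{dt}T_{w+t\eta}h=\frac12\langle\nabla^2T_{w+t\eta}h,\eta\rangle$.

Fix a continuous $f$ with $\abs f\le1$, and $\lambda\in(0,1]$. Define
\begin{equation*}
g_s=T_sf,\qquad h_s=g_s+\lambda g_s^2,\qquad F_k=T_{v_k-s_kI}\,h_{s_k}(Y_k)\ \text{ on }\{\tau>k\}.
\end{equation*}
Then $\abs{\nabla g_s}^2\le1/s$ by \eqref{bessel}, and
\begin{equation}\label{sandwich}
T_{v_k}f(Y_k)\le F_k\le T_{v_k}f(Y_k)+\lambda.
\end{equation}

Fix $k>n$ and abbreviate $x=Y_{k-1}$, $s=s_{k-1}$, $w=v_{k-1}-sI$, $y=y_k$, $\eta=\eta_k$, $\delta=\delta_k$. Let $\phi=T_wh_s$ and $\psi=T_w(\abs{\nabla g_s}^2)$, so that $F_{k-1}=\phi(x)$. On $\{\tau>k\}$ we have $\delta\le s$, $w\ge sI$ and $w+\eta\ge sI$. By \eqref{bessel}, $T_{s-s_k}h_{s_k}\ge h_s+\lambda\delta\abs{\nabla g_s}^2$. Therefore
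\begin{equation*}
F_k\ge T_{w+\eta}h_s(x+y)+\lambda\delta\,T_{w+\eta}(\abs{\nabla g_s}^2)(x+y).
\end{equation*}
Expand both terms, first in $\eta$ and then in $y$. Bound the remainders by \eqref{der}, using $\abs{h_s}\le2$ and $\abs{\nabla g_s}^2\le1/s$. With $\phi$, $\psi$ and their derivatives evaluated at $x$, this gives
\begin{align*}
T_{w+\eta}h_s(x+y)&\ge\phi+\langle\nabla\phi,y\rangle+\tfrac12\langle\nabla^2\phi,yy^T+\eta\rangle\\
&\qquad-\abs{\nabla^3\phi}\,(\abs y^3+\abs y\abs\eta)-c\,s^{-2}(\abs y^4+\abs\eta^2),\\
T_{w+\eta}(\abs{\nabla g_s}^2)(x+y)&\ge\psi+\langle\nabla\psi,y\rangle-c\,s^{-2}(\abs y^2+\abs\eta).
\end{align*}
The point is that the coefficients are controlled by $\psi$. Indeed, $\nabla\phi=T_w\nabla h_s$ and $\abs{\nabla h_s}\le3\abs{\nabla g_s}$, while $\abs{\nabla g_s}^4\le\abs{\nabla g_s}^2/s$. So \eqref{der} yields
\begin{equation*}
\abs{\nabla^j\phi}\le c\,s^{-(j-1)/2}\sqrt\psi\quad(j=1,2,3),\qquad\delta\abs{\nabla\psi}\le c\sqrt\psi.
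\end{equation*}
Now apply $E_k$. Where $P(\tau>k\mid\G_{k-1})>0$, we have $\tau>k-1$ and $\lambda\delta\psi\le1$, and thus
\begin{align*}
E_k(F_k-F_{k-1})&\ge\lambda\delta\psi-P(\tau=k\mid\G_{k-1})-c\sqrt{\delta\psi\,e_k}-c\,r_k\\
&\ge-c\,e_k/\lambda-c\,r_k-P(\tau=k\mid\G_{k-1}).
\end{align*}
Elsewhere the last bound is trivial. On $\{\tau>n\}$,
\begin{equation*}
F_N\one_{\{\tau>N\}}-F_n=\sum_{k=n+1}^N\bigl\{(F_k-F_{k-1})\one_{\{\tau>k\}}-F_{k-1}\one_{\{\tau=k\}}\bigr\}.
\end{equation*}
By \eqref{sandwich}, $\abs{F_k}\le2$ and $\limsup_NF_N\one_{\{\tau>N\}}\le f(Y)+\lambda+2\cdot\one_{\Lambda^c}$. Condition on $\G_n$, let $N\to\infty$ and use Fatou's lemma to get
\begin{equation*}
T_{v_n}f(Y_n)-E(f(Y)\mid\G_n)\le\lambda+c\,E\Bigl(\frac1\lambda\sum_{k>n}e_k+\sum_{k>n}r_k+\one_{\Lambda^c}\Bigm|\G_n\Bigr).
\end{equation*}
It remains to take the supremum over a countable family of $f$ which determines the total variation distance, and the infimum over rational $\lambda\in(0,1]$. (The lemma is trivial where $E(\sum e_k\mid\G_n)>1$.)
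\end{proof}

\section{Main result}\label{mainsec}

Fix $\gamma>0$. Let $(Z_n)$ be an adapted sequence in $\R^d$ with $Z_n\to Z$ a.s., and write
\begin{equation*}
Z_n=L_n+R_n,\qquad\text{where }(L_n)\text{ is a martingale.}
\end{equation*}
This need not be the Doob decomposition. Put $\ell_k=L_k-L_{k-1}$, $\rho_k=k^{\gamma/2}\abs{\ell_k}$ and
\begin{equation*}
D_n=n^{\gamma/2}(Z_n-Z),\qquad V_n=n^\gamma\sum_{k>n}\ell_k\ell_k^T,\qquad B_n=n^{\gamma/2}\sum_{k>n}(R_k-R_{k-1}).
\end{equation*}
Both $V_n$ and $B_n$ depend on the future. Let $(\widetilde V_n)$ and $(\widetilde B_n)$ be any \emph{adapted} sequences, of symmetric matrices and of vectors respectively. They serve as forecasts of $V_n$ and $B_n$.

\begin{thm}\label{main}
Let $H$ be the event on which the series defining $V_n$ and $B_n$ converge and
\begin{itemize}
\item[{\bf(H1)}] $B_n\to0$, and $V_n$ converges to a matrix $V>0$;
\item[{\bf(H2)}] $\sum_kE\bigl(\rho_k^4\wedge\rho_k\mid\G_{k-1}\bigr)<\infty$;
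\item[{\bf(H3)}] $\sum_n\frac1n\bigl(\abs{V_n-\widetilde V_n}^2+\abs{B_n-\widetilde B_n}^2\bigr)<\infty$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] $\norm{\law(D_n\mid\G_n)-\N(0,V)}\to0$ a.s. on $H$.
\item[(ii)] $P(H\cap\{Z\in A\})=0$ for every Borel set $A$ of Lebesgue measure $0$.
\item[(iii)] Let $(C_n)$ be adapted, with values in $\R^d$ and $C_n\to\N(0,U)$ stably. Let $K\subset H$ be an event with $P(K)>0$. For every bounded Borel $f$ on $\R^d\times\R^d$ which is continuous in its first argument,
\begin{equation*}
E\bigl\{f(C_n,D_n)\mid K\bigr\}\longrightarrow E\bigl\{\bigl(\N(0,U)\times\N(0,V)\bigr)(f)\mid K\bigr\}.
\end{equation*}
Moreover, $\norm{P(C_n+D_n\in\cdot\mid K)-E\{\N(0,U+V)\mid K\}}\to0$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1: regular forecasts.} Let $J_k=\{\rho_k\le1\}$ and $\sigma_k=E(\ell_k\ell_k^T\one_{J_k}\mid\G_{k-1})$. Note that $\rho_k^4\wedge\rho_k=\rho_k^4\one_{J_k}+\rho_k\one_{J_k^c}$. By (H2) and (F2), a.s. on $H$, the event $J_k$ occurs for all large $k$. Lemma \ref{tail}(ii), with $p=\gamma$ and $y_k=\ell_k\ell_k^T\one_{J_k}-\sigma_k$, then shows that
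\begin{equation}\label{optpred}
V_n-n^\gamma\sum_{k>n}\sigma_k\quad\text{is negligible, a.s. on }H.
\end{equation}
Apply Lemma \ref{smooth} to $\sum_{k\le n}\sigma_k+n^{-\gamma}\widetilde V_n$ with $p=\gamma$, and to $R_n+n^{-\gamma/2}\widetilde B_n$ with $p=\gamma/2$. By (H3) and \eqref{optpred}, its hypothesis holds a.s. on $H$, with $y=\sum_k\sigma_k$ and $y=\lim R_n$ respectively. Call the resulting predictable sequences $\Gamma_k$ and $R_k'$, and define
\begin{gather*}
Y_k=L_k+R_k',\qquad v_k=\Gamma_k-\sum_{l\le k}\sigma_l,\\
\beta_k=k^{\gamma/2}(R_k'-R_{k-1}'),\qquad a_k=k^\gamma(\Gamma_k-\Gamma_{k-1}).
\end{gather*}
Then, a.s. on $H$,
\begin{equation}\label{lim}
k^\gamma v_k\to V,\qquad k^{\gamma/2}(Y_k-Z_k)\to0,\qquad\sum_kk\,(\abs{\beta_k}^2+\abs{a_k}^2)<\infty.
\end{equation}
We also need the predictable quantities
\begin{gather*}
\pi_k=E(\rho_k\one_{J_k^c}\mid\G_{k-1}),\qquad\mu_k=\frac1k+k^\gamma\operatorname{tr}\sigma_k+\pi_k,\\
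\zeta_k=E(\rho_k^4\wedge\rho_k\mid\G_{k-1})+\mu_k^2+k\abs{\beta_k}^2+k\abs{a_k}^2.
\end{gather*}
Since $(k^\gamma\operatorname{tr}\sigma_k)^2\le E(\rho_k^4\one_{J_k}\mid\G_{k-1})$, we have $\sum\zeta_k<\infty$ a.s. on $H$. For $2^j<k\le2^{j+1}$, let $\overline\mu_k=\sum_{2^j<l\le k}\mu_l$. By (H1), (H2) and \eqref{optpred}, the sequence $(\overline\mu_k)$ is bounded a.s. on $H$.

\smallskip
{\bf Step 2: scales and stopping.} Fix an integer $M\ge1$. Let
\begin{equation*}
O_k=\{k^\gamma v_k\ge I/M,\ \overline\mu_k\le M\}\in\G_{k-1},\qquad H_M=H\cap\{O_k\text{ for all large }k\}.
\end{equation*}
Then $H=\cup_MH_M$ a.s. With $\kappa=4^{-\gamma}/(2M)$ and $2^j<k\le2^{j+1}$, set
\begin{equation*}
s_k=\kappa\,2^{-j\gamma}\Bigl\{1-(1-2^{-\gamma})\frac{\overline\mu_k}M\Bigr\},\qquad\delta_k=\kappa\,2^{-j\gamma}(1-2^{-\gamma})\frac{\mu_k}M.
\end{equation*}
On $O_k$ we have $\kappa2^{-(j+1)\gamma}\le s_k\le\kappa2^{-j\gamma}$ and $v_k\ge2s_kI$. Hence, on $O_{k-1}\cap O_k$,
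\begin{equation*}
\kappa(2k)^{-\gamma}\le s_{k-1}\le\kappa(4/k)^\gamma,
\end{equation*}
and the inequalities in \eqref{adm} hold. (Inside a block, $s_k=s_{k-1}-\delta_k$. At the start of a block, $s_k=\kappa2^{-j\gamma}-\delta_k\le s_{k-1}-\delta_k$.)

Fix $\theta\in(0,1)$ and $n\ge2$. Put $\tau=n$ on $O_n^c$. On $O_n$, let $\tau$ be the first $k>n$ such that $O_k$ fails, or $J_k$ fails, or $\sum_{n<l\le k}\zeta_l>\theta$. For $k>n$ we then have $\{\tau>k\}=\Omega_k\cap J_k$, where
\begin{equation*}
\Omega_k=\{\tau>k-1\}\cap O_k\cap\Bigl\{\sum_{n<l\le k}\zeta_l\le\theta\Bigr\}\in\G_{k-1}.
\end{equation*}

\smallskip
{\bf Step 3: the errors in Lemma \ref{key}.} Off $\Omega_k$, $e_k=r_k=0$. On $\Omega_k$, $E_k(\cdot)=E(\,\cdot\,\one_{J_k}\mid\G_{k-1})$ and $\mu_k^2\le\zeta_k\le1$. Drop the index $k$ and rescale:
\begin{equation*}
\xi=k^{\gamma/2}\ell_k,\qquad\sigma=k^\gamma\sigma_k,\qquad y=k^{\gamma/2}y_k=\xi+\beta,\qquad\eta=k^\gamma\eta_k=a-\sigma.
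\end{equation*}
Let $\epsilon=(\zeta\mu)^{1/2}\le1$. Each of $\pi$, $\abs\beta$, $\abs a$, $\mu^{3/2}$ and $E_k\abs\xi^3$ is at most $\epsilon$; for the last one, use Cauchy--Schwarz. Further, $E_k\xi\xi^T=\sigma$, $\abs\sigma\le\mu$, $E_k\abs\xi\le\mu^{1/2}$ and $P(J_k^c\mid\G_{k-1})\le\pi$. The martingale property gives $\abs{E_k\xi}\le\pi$. Therefore
\begin{gather*}
\abs{E_ky}\le2\epsilon,\qquad\abs{E_k(yy^T+\eta)}\le\pi\abs\sigma+2\pi\abs\beta+\abs\beta^2+\abs a\le5\epsilon,\\
E_k(\abs y^3+\abs y\abs\eta)\le8\epsilon+(\mu^{1/2}+\epsilon)(\epsilon+\mu)\le12\epsilon,\\
E_k(\abs y^4+\abs\eta^2)+\mu^2\le21\zeta.
\end{gather*}
Up to constants depending on $M$ and $\gamma$, $s_{k-1}$ equals $k^{-\gamma}$ and $\delta_k$ equals $k^{-\gamma}\mu$. Thus
\begin{equation*}
e_k+r_k\le C(\epsilon^2/\mu+\zeta)\one_{\Omega_k}=2C\zeta_k\one_{\Omega_k},\qquad\sum_{k>n}(e_k+r_k)\le2C\theta,
\end{equation*}
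with $C=C(M,\gamma)$.

\smallskip
{\bf Step 4: proof of (i) and (ii).} Let $\Lambda_n$ be the event $\Lambda$ of Lemma \ref{key}, with $Y=Z$. A.s. on $O_n$,
\begin{equation*}
\norm{\law(Z\mid\G_n)-\N(Y_n,v_n)}\le C'\sqrt\theta+c\,P(\Lambda_n^c\mid\G_n),
\end{equation*}
where $C'=C'(M,\gamma,d)$. By Step 1, a.s. on $H_M$, the event $\Lambda_n$ occurs for all large $n$. Apply (F1) to the indicator of $\Lambda_n^c\cup H_M^c$. Since $H_M\in\G_\infty$, it gives $P(\Lambda_n^c\mid\G_n)\to0$ a.s. on $H_M$. Letting $\theta\to0$ along a sequence and then varying $M$,
\begin{equation}\label{tv}
\norm{\law(Z\mid\G_n)-\N(Y_n,v_n)}\to0\quad\text{a.s. on }H.
\end{equation}
The map $z\mapsto n^{\gamma/2}(Z_n-z)$ takes these two laws to $\law(D_n\mid\G_n)$ and $\N\bigl(n^{\gamma/2}(Z_n-Y_n),n^\gamma v_n\bigr)$. So (i) follows from \eqref{lim}. If $A$ is Lebesgue null, \eqref{tv} gives $P(Z\in A\mid\G_n)\to0$ a.s. on $H$, while (F1) gives $P(Z\in A\mid\G_n)\to\one_A(Z)$ a.s. This proves (ii).

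\smallskip
{\bf Step 5: proof of (iii).} Set $V=I$ off $H$. Let $p_n=P(K\mid\G_n)$ and $p=P(K\mid\G_\infty)$. Then $p_n\to p$ in $L_1$, and $p=0$ a.s. off $H$. For Borel $f$ with $\abs f\le1$, put $\overline f(x,v)=\int f(x,y)\,\N(0,v)(dy)$. By (i), uniformly in $f$,
\begin{align*}
E\{\one_Kf(C_n,D_n)\}&=E\Bigl\{p_n\int f(C_n,y)\,\law(D_n\mid\G_n)(dy)\Bigr\}+o(1)\\
&=E\{p\,\overline f(C_n,V)\}+o(1)=E\{\one_K\overline f(C_n,V)\}+o(1).
\end{align*}
By stable convergence, the law of $(C_n,V)$ under $P(\cdot\mid K)$ tends weakly to $E\{\N(0,U)\times\delta_V\mid K\}$. If $f$ is continuous in $x$, then $\overline f$ is continuous on $\{v>0\}$, and the first claim follows. If $f(x,y)=\one_A(x+y)$, then $\overline f(x,v)=\N(x,v)(A)$. As $A$ varies, these functions are uniformly bounded and equicontinuous at each point of $\{v>0\}$. Weak convergence is uniform over such families \cite{RR}, which gives the second claim.
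\end{proof}

We add a few comments on the conditions.

Condition (H1) is the usual pathwise assumption. As in \cite{FNPRW}, the remainder enters only through signed sums. The price of total variation is (H2)--(H3). By (F2), under the customary assumption $E\sup_k\rho_k<\infty$, condition (H2) just says that $\sum\rho_k^4<\infty$.

Condition (H3) does not require any speed in $V_n\to V$. For instance, it holds if $V_n$ is nonrandom and $B_n=0$. A speed is sufficient, though: (H3) follows from
\begin{equation}\label{dini}
\sum_n\frac{\abs{V_n-V}^2+\abs{B_n}^2}n<\infty.
\end{equation}
To see this, take $\widetilde B_n=0$ and $\widetilde V_n=(h^{-\gamma}-n^{-\gamma})^{-1}\sum_{h<k\le n}\ell_k\ell_k^T$, where $h=\lfloor n/2\rfloor$. Then $(1-2^{-\gamma})\abs{\widetilde V_n-V}\le\abs{V_h-V}+\abs{V_n-V}$.

We can now return to the setting of Section \ref{intro}.

\begin{cor}\label{bcpr}
Under the assumptions of \cite[Theorem 2]{BCPR}, statements (i)--(iii) hold with $d=\gamma=1$, with $C_n$ and $U$ as in Section \ref{intro}, and with $H^*$ in place of $H$.
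\end{cor}
\begin{proof}
Stable convergence of $C_n$ is part of the quoted theorem. Take $R_n=\sum_{k\le n}b_k$, so that $\ell_k=\Delta_k-b_k$, and argue on $H^*$. Let $V_n^*=n\sum_{k>n}\Delta_k^2$. As $V_n^*/n$ is nonincreasing, a deviation $\abs{V_n^*-V}>\epsilon$ persists, with size $\epsilon/2$, over a number of neighboring indices proportional to $n$. So \eqref{star} forces $V_n^*\to V$.

Since $\sum k^2b_k^2<\infty$, the sequence $x_n=(n\sum_{k>n}b_k^2)^{1/2}$ is negligible, and $\abs{V_n-V_n^*}\le x_n^2+2x_n\sqrt{V_n^*}$. Also, $B_n\to0$ by Cauchy--Schwarz, and $\sum B_n^2/n\le4\sum k^2b_k^2$ by Hardy's inequality. This gives (H1) and \eqref{dini}. Finally, $\varphi(x)=x^4\wedge x$ satisfies $\varphi(x+y)\le16(\varphi(x)+\varphi(y))$, and $\sum k^2b_k^4<\infty$. So (H2) holds.
\end{proof}

The next result, proved in the Appendix, shows that the rate required of $V_n-V$ in \eqref{star} and \eqref{dini} is best possible. We make no such claim for (H2).

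\begin{thm}\label{sharp}
Let $\epsilon_n\downarrow0$ with $\sum\epsilon_n^2/n=\infty$. There is a real martingale $(Z_n)$ with these properties, where $\gamma=1$ and $R_n=0$.
\begin{itemize}
\item[(i)] The sequence $X_n=Z_n$ meets all the assumptions of \cite[Theorem 2]{BCPR}, with $U=V=1$.
\item[(ii)] Conditions (H1) and (H2) hold a.s., and $\abs{V_n-1}\le\epsilon_n+o(n^{-1/4})$ a.s.
\item[(iii)] The law of $Z$ is singular. Hence $\norm{\law(D_n\mid\G_n)-\N(0,1)}=1$ a.s. for all $n$.
\end{itemize}
\end{thm}

In applications, (H1)--(H3) are conveniently checked as follows.

\begin{lem}\label{crit}
Let $Z_n=L_n+R_n$ take values in a closed set $F\subset\R^d$, with no convergence assumed. Let $Q_k$ be nonrandom maps from $F$ to the symmetric matrices, which converge pointwise to $Q$ and are H\"older continuous on bounded sets, uniformly in $k$. Suppose there are events $J_k\in\G_k$ and a constant $\epsilon>0$ such that, a.s.,
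\begin{gather}
\sum_kk^{\gamma/2}\abs{R_k-R_{k-1}}<\infty,\qquad\sup_kk^{1+\gamma}E(\abs{\ell_k}^2\mid\G_{k-1})<\infty,\label{c1}\\
\sum_kE\bigl\{\rho_k^4\one_{J_k}+(1+\rho_k)\one_{J_k^c}\mid\G_{k-1}\bigr\}<\infty,\label{c2}\\
k^{1+\gamma}E(\ell_k\ell_k^T\one_{J_k}\mid\G_{k-1})=Q_k(Z_{k-1})+O(k^{-\epsilon}).\label{c3}
\end{gather}
Then $Z_n$ converges a.s. to some $Z$, and (H1)--(H3) hold a.s. on $\{Q(Z)>0\}$, with $V=Q(Z)/\gamma$.
\end{lem}
\begin{proof}
By \eqref{c1} and Lemma \ref{tail}(i), $B_n$ is negligible, so we take $\widetilde B_n=0$. Lemma \ref{tail}(ii), with $p=\gamma/4$, then gives $Z_n-Z=o(n^{-\gamma/4})$. Condition \eqref{c2} implies (H2). As in Step 1, it also implies \eqref{optpred} on the whole space, with the present $J_k$ in the definition of $\sigma_k$. Take
\begin{equation*}
\widetilde V_n=n^\gamma\sum_{k>n}k^{-1-\gamma}Q_k(Z_n).
\end{equation*}
By \eqref{c3} and H\"older continuity, $n^\gamma\sum_{k>n}\sigma_k-\widetilde V_n$ decays like a power of $n$. So $V_n-\widetilde V_n$ is negligible. Finally, $\widetilde V_n\to Q(Z)/\gamma$.
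\end{proof}

\section{Applications}\label{appl}

We begin with a short application and then turn to urns.

\subsection{Recursive predictions and Poisson--Dirichlet sequences}
Suppose that $Z_k$ takes values in a closed set $F\subset\R^d$ and
\begin{equation*}
Z_k=Z_{k-1}+w_k\xi_k+\chi_k,\qquad E(\xi_k\mid\G_{k-1})=0,\qquad E(\xi_k\xi_k^T\mid\G_{k-1})=Q(Z_{k-1}).
\end{equation*}
Here $\xi_k$ and $\chi_k$ are adapted, $\xi_k$ is integrable, and the $w_k$ are constants. The parametric martingale posteriors of \cite{FY} come from recursions of this form, with $\chi_k=0$ and $Q$ the inverse Fisher information.

\begin{cor}\label{rec}
Suppose that $Q$ is H\"older continuous on bounded sets and $k^\beta w_k\to1$ for some $\beta>1/2$. Suppose also that, for some $u>2$,
\begin{equation*}
\sup_kE(\abs{\xi_k}^u\mid\G_{k-1})<\infty\quad\text{and}\quad\sum_kk^{\beta-1/2}\abs{\chi_k}<\infty\quad\text{a.s.}
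\end{equation*}
Then $Z_n\to Z$ a.s., and Theorem \ref{main} holds with $\gamma=2\beta-1$, $V=Q(Z)/\gamma$ and $H=\{Q(Z)>0\}$.
\end{cor}
\begin{proof}
We may assume $u\le4$. Use Lemma \ref{crit} with $\ell_k=w_k\xi_k$, $J_k=\{\abs{\xi_k}\le\sqrt k\}$ and $Q_k=k^{2\beta}w_k^2Q$. Condition \eqref{c1} is immediate. The terms in \eqref{c2} are $O(k^{-u/2})$, and the error in \eqref{c3} is $O(k^{1-u/2})$.
\end{proof}

As an example, take the Poisson--Dirichlet sequences on a finite set of \cite[Subsection 4.2]{BCPR}. There, $X_k$ is an indicator, $C_n\to0$ a.s., and
\begin{equation*}
Z_k-Z_{k-1}=\frac{X_k-Z_{k-1}}{\theta+k}+\chi_k,
\end{equation*}
where $\theta$ is a constant and $\chi_k=0$ unless a new value appears at time $k$. Corollary \ref{rec} applies with $\beta=1$ and $Q(z)=z(1-z)$. So the law of $Z$ is absolutely continuous on $(0,1)$, and $\law(D_n\mid\G_n)\to\N(0,Z(1-Z))$ in total variation, a.s. on $\{0<Z<1\}$.

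\subsection{Multicolor randomly reinforced urns}\label{urns}
The colors are labelled $0,1,\ldots,d$, and initially there are $a_j>0$ balls of color $j$. If color $j$ is drawn at time $n$, then $A_{n,j}\ge0$ balls of that color are added. Let $x_0=0$ and let $x_1,\ldots,x_d$ be the canonical basis of $\R^d$. We record the draw of color $j$ as $X_n=x_j$. Let $\G_n$ be generated by the $X_k$ and $A_{k,j}$ with $k\le n$.

Let $S_n$ be the number of balls after $n$ draws, $Z_{n,j}$ the proportion of color $j$, and $Z_n=(Z_{n,1},\ldots,Z_{n,d})$. The model is
\begin{itemize}
\item[$(*)$] $P(X_n=x_j\mid\G_{n-1})=Z_{n-1,j}$, and $(A_{n,0},\ldots,A_{n,d})$ is independent of $\G_{n-1}\vee\sigma(X_n)$.
\end{itemize}
Thus $Z_n=E(X_{n+1}\mid\G_n)$, and $C_n$, $D_n$, $W_n$ are defined as in Section \ref{intro}. With $A_n=\max_jA_{n,j}$, we assume that
\begin{gather}
EA_{n,j}=m_n\to m>0\quad\text{and}\quad EA_{n,j}^2\to q_j\qquad\text{for all }j,\label{means}\\
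(A_n^2)\text{ is uniformly integrable,}\qquad\sum_nE\Bigl\{\frac{A_n^4}{n^2}\wedge\frac{A_n}{\sqrt n}\Bigr\}<\infty.\label{mom}
\end{gather}
In \cite{BCPR}, the assumptions are $(*)$, \eqref{means} and $\sup_nEA_n^u<\infty$ for some $u>2$. These imply \eqref{mom}, because $x^4\wedge x\le x^u$ for $1\le u\le4$. Condition \eqref{mom} also covers identically distributed reinforcements with only a finite second moment, since $\sum_n(a^4n^{-2})\wedge(an^{-1/2})=O(a^2)$.

For $q=(q_0,\ldots,q_d)$ and $z$ in the simplex, with $z_0=1-\sum_{j\ge1}z_j$, define
\begin{equation*}
\Psi(q,z)=\sum_{j=0}^dq_jz_j(x_j-z)(x_j-z)^T.
\end{equation*}
This matrix is positive definite if all the $q_j$ and $z_j$ are positive. Let $M_k=S_0+m_1+\dots+m_k$, $q^{(l)}=(EA_{l,0}^2,\ldots,EA_{l,d}^2)$ and
\begin{equation*}
\Phi_k(z,S)=\sum_{l>k}\frac{\Psi(q^{(l)},z)}{(S+M_{l-1}-M_k)^2}.
\end{equation*}

\begin{cor}\label{urn}
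Assume $(*)$, \eqref{means} and \eqref{mom}.
\begin{itemize}
\item[(i)] $Z_n$ converges a.s. to a random vector $Z$ whose law is absolutely continuous. The matrix $V=\Psi(q,Z)/m^2$ is a.s. positive definite, and
\begin{equation*}
\norm{\law(D_n\mid\G_n)-\N(0,V)}\to0\quad\text{a.s.}
\end{equation*}
\item[(ii)] Suppose $\sup_nEA_n^u<\infty$ for some $u\in(2,3]$, and let $U=V-\operatorname{diag}(Z)+ZZ^T$. Then $\norm{P(W_n\in\cdot)-E\,\N(0,U+V)}\to0$, and
\begin{equation}\label{rate}
\bigl\lVert\law(Z\mid\G_n)-\N\bigl(Z_n,\Phi_n(Z_n,S_n)\bigr)\bigr\rVert=O(n^{1-u/2})\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{cor}

The proof is in the Appendix. No speed is assumed in \eqref{means}, so \eqref{dini} may fail. This is where the freedom to choose forecasts in (H3) is needed.

\begin{rem}
The order $n^{-1/2}$ in \eqref{rate} is attained by the classical two color P\'olya urn. There, with $z=Z_n$ and $S=S_n$, the law $\law(Z\mid\G_n)$ is Beta$(Sz,S(1-z))$. Expanding its logarithm, the conditional density of $(Z-z)\sqrt{S/(z(1-z))}$ at $y\in[-1,1]$ is
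\begin{equation*}
c_n\exp\Bigl\{-\frac{y^2}2+\frac{1-2z}{\sqrt{Sz(1-z)}}\Bigl(\frac{y^3}3-y\Bigr)+O(1/S)\Bigr\},\qquad c_n\to(2\pi)^{-1/2}.
\end{equation*}
As $Z\notin\{0,1/2,1\}$ a.s., the masses of $(0,1)$ and $(-1,0)$ differ by an amount of exact order $n^{-1/2}$. So no law which is symmetric about $Z_n$ approximates $\law(Z\mid\G_n)$ at a better rate.
\end{rem}

\vspace{0.6cm}
\begin{center}{\bf APPENDIX}\end{center}
\vspace{0.2cm}

\begin{proof}[{\bf Proof of Theorem \ref{sharp}}]
Choose an integer $\omega\ge2$ so large that the numbers $w_i=\omega^{2i}\exp(-\omega^{2i}/4)$, $i\in\mathbb Z$, satisfy $\sum_{i\ne0}w_i\le1/36$. For $l\ge0$, let
\begin{equation*}
n_l=\omega^{2l},\qquad t_l=1/n_l,\qquad\delta_l=t_l-t_{l+1},\qquad a_l=\min(\epsilon_{n_{l+1}},1/2).
\end{equation*}
Then $(a_l)$ is nonincreasing, and $\sum a_l^2=\infty$ by Cauchy condensation. Take i.i.d. standard Gaussian variables $\xi_k$ with their natural filtration. Set $Z_0=Z_1=0$, $Y_l=Z_{n_l}$ and, for $n_l<k\le n_{l+1}$,
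\begin{equation*}
\Delta_k=\Bigl(\frac{1-\theta_l}{k(k-1)}\Bigr)^{1/2}\xi_k,\qquad\text{where }\theta_l=a_l\operatorname{sign}\cos(\omega^lY_l).
\end{equation*}

{\bf Parts (i) and (ii).} The martingale $(Z_n)$ is bounded in $L_2$, so $(Z_n^2)$ is uniformly integrable. Moreover,
\begin{equation*}
E\Delta_k^4=O(k^{-4}),\qquad\abs{k(k-1)E(\Delta_k^2\mid\G_{k-1})-1}\le\epsilon_k.
\end{equation*}
The first relation gives (H2). It also gives (a) and (c), on bounding the maxima by $\ell_4$ norms. By the second, $\abs{n\sum_{k>n}E(\Delta_k^2\mid\G_{k-1})-1}\le\epsilon_n$. Lemma \ref{tail}(ii), with $p=5/4$, now gives the bound on $V_n-1$, and hence (H1) and (d). The expression in (b) is $n^{-1}\sum_{k\le n}(k-1)^2\Delta_k^2$, which tends to $1$ by the martingale strong law.

\smallskip
{\bf Part (iii).} As for Riesz products, we test against a lacunary sum. Let
\begin{equation*}
f_J(x)=\sum_{j=0}^Ja_j\cos(\omega^jx),\qquad s_J=\sum_{j=0}^Ja_j^2,\qquad g_l(x)=\sum_{j=0}^Ja_je^{-\omega^{2j}t_l/2}\cos(\omega^jx).
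\end{equation*}
Then $g_0(Y_0)\ge0$ and $g_l(Y_l)\to f_J(Z)$. Write $g_{l+1}(Y_{l+1})-g_l(Y_l)=d_l+\nu_l$, where $d_l$ is the conditional mean given $\G_{n_l}$. Given $\G_{n_l}$, the law of $Y_{l+1}$ is $\N(Y_l,(1-\theta_l)\delta_l)$. Thus
\begin{equation*}
d_l=\sum_{j=0}^Ja_j\cos(\omega^jY_l)\bigl\{e^{-\omega^{2j}(t_l-\theta_l\delta_l)/2}-e^{-\omega^{2j}t_l/2}\bigr\}.
\end{equation*}
The braces equal $\frac12\theta_l\delta_l\omega^{2j}e^{-\omega^{2j}t/2}$ for some $t\in[t_l/2,3t_l/2]$. Hence the term $j=l$ is at least
\begin{equation*}
\tfrac38e^{-3/4}a_l^2\abs{\cos(\omega^lY_l)}\ge\tfrac16a_l^2\cos^2(\omega^lY_l),
\end{equation*}
and a term $j\ne l$ is at most $a_{j\wedge l}^2w_{j-l}$ in absolute value. Summing,
\begin{equation*}
\sum_{l\ge0}d_l\ge\frac16\sum_{l=0}^Ja_l^2\cos^2(\omega^lY_l)-\frac{s_J}{36}.
\end{equation*}
We have $\cos^2(Y_0)=1$ and, for $l\ge1$,
\begin{equation*}
E\bigl(\cos^2(\omega^lY_l)\mid\G_{n_{l-1}}\bigr)\ge\tfrac12-\tfrac12e^{1-\omega^2}\ge\tfrac13.
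\end{equation*}
So $\sum_ld_l$ is at least $s_J/36$ plus a martingale sum of variance at most $\sum_{l\le J}a_l^4\le s_J$. Next,
\begin{equation*}
E\nu_l^2\le2t_l\sup\abs{g_{l+1}'}^2\le2\Bigl(\sum_{j=0}^Ja_jw_{j-l}'\Bigr)^2,\qquad w_i'=\omega^i\exp(-\omega^{2i-2}/2).
\end{equation*}
Since $\sum_{i\in\mathbb Z}w_i'<\infty$, Young's convolution inequality gives $\sum_lE\nu_l^2=O(s_J)$. By Chebyshev's inequality,
\begin{equation*}
P\bigl(f_J(Z)\le s_J/72\bigr)=O(1/s_J).
\end{equation*}
On the other hand, $f_J$ has period $2\pi$ and $\int_0^{2\pi}f_J^2=\pi s_J$. So $\{f_J>s_J/72\}\cap[0,2\pi]$ has Lebesgue measure $O(1/s_J)$. Choose $J_i$ with $\sum_i1/s_{J_i}<\infty$. By the Borel--Cantelli lemma, the set
\begin{equation*}
A=\{x:f_{J_i}(x)>s_{J_i}/72\text{ for all large }i\}
\end{equation*}
is Lebesgue null and $P(Z\in A)=1$. Then $P(Z\in A\mid\G_n)=1$ a.s. for each $n$ as well.
\end{proof}

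\begin{proof}[{\bf Proof of Corollary \ref{urn}}]
Let $\alpha_k=S_k-S_{k-1}\le A_k$. By $(*)$, $S_n-M_n$ is a martingale whose increments have bounded variances. Hence
\begin{equation}\label{size}
S_n=M_n+o(n^{2/3})\quad\text{and}\quad S_n/n\to m\qquad\text{a.s.}
\end{equation}
We have $Z_k-Z_{k-1}=\alpha_k(X_k-Z_{k-1})/S_k$. Take
\begin{equation}\label{dec}
\ell_k=\frac{\alpha_k(X_k-Z_{k-1})}{S_{k-1}},\qquad\text{so that}\qquad\abs{R_k-R_{k-1}}\le\frac{\sqrt2\,A_k^2}{S_{k-1}^2}.
\end{equation}
Since the means are equal, $E(\ell_k\mid\G_{k-1})=0$. Also, $E(\ell_k\ell_k^T\mid\G_{k-1})=\Psi(q^{(k)},Z_{k-1})/S_{k-1}^2$.

\smallskip
{\bf The conditions of Lemma \ref{crit}.} Let $\gamma=1$ and $J_k=\{A_k\le\sqrt k\}$. Condition \eqref{c1} follows from \eqref{size}, \eqref{dec} and $\sum k^{-3/2}EA_k^2<\infty$. Next, $\rho_k$ is at most $A_k/\sqrt k$ times the predictable, a.s. bounded factor $\sqrt2\,k/S_{k-1}$. So \eqref{c2} follows from \eqref{mom}.

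Let $\overline q^{(k)}$ have components $E(A_{k,j}^2\one_{J_k})$. By uniform integrability, $\overline q^{(k)}\to q$. Since
\begin{equation*}
E(\ell_k\ell_k^T\one_{J_k}\mid\G_{k-1})=\Psi(\overline q^{(k)},Z_{k-1})/S_{k-1}^2,
\end{equation*}
\eqref{size} gives \eqref{c3} with $\epsilon=1/3$ and $Q_k=k^2\Psi(\overline q^{(k)},\cdot)/M_{k-1}^2\to\Psi(q,\cdot)/m^2$. Thus Theorem \ref{main} applies on $\{\Psi(q,Z)>0\}$.

\smallskip
{\bf No color vanishes.} We use the following case of the Robbins--Siegmund theorem \cite{RS}. If $\xi_n,\beta_n\ge0$ are adapted and $E(\xi_{n+1}\mid\G_n)\le(1+\beta_n)\xi_n$, then $\xi_n$ has a finite limit a.s. on $\{\sum\beta_n<\infty\}$.

Fix $j$ and let $N_n=S_nZ_{n,j}$. Choose $b$ with $\liminf_nE(A_{n,j}\wedge b)>0$. Since $\sum Z_{n,j}\ge\sum a_j/S_n=\infty$, fact (F2) applied to $(A_{n,j}\wedge b)\one_{\{X_n=x_j\}}$ gives $N_n\to\infty$ a.s. Put
\begin{equation*}
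\iota_n=E\Bigl(\frac{A_{n+1,j}^2}{N_n+A_{n+1,j}}\Bigm|\G_n\Bigr)=O(1/N_n),\qquad\Theta_n=\frac{S_n-N_n}{N_n}.
\end{equation*}
A direct computation from $(*)$ gives
\begin{equation*}
E\Bigl(\frac1{N_{n+1}}\Bigm|\G_n\Bigr)=\frac1{N_n}\Bigl(1-\frac{m_{n+1}-\iota_n}{S_n}\Bigr),\qquad E(\Theta_{n+1}\mid\G_n)=\Theta_n\Bigl(1+\frac{\iota_n}{S_n}\Bigr).
\end{equation*}
The first bracket is eventually below $1-3/(4n)$, so $\sqrt n/N_n$ has a finite limit a.s. Hence $\sum\iota_n/S_n<\infty$, and $\Theta_n$ has a finite limit too. This means that $\lim_nZ_{n,j}>0$ a.s. As $q_j\ge m^2>0$, we get $V>0$ a.s., and (i) is proved.

Under the assumption of (ii), $C_n\to\N(0,U)$ stably by \cite[Corollary 10]{BCPR}. So the claim on $W_n$ follows from Theorem \ref{main}(iii).

\smallskip
{\bf The rate \eqref{rate}.} Let $t=u/2-1\in(0,1/2]$ and fix $\epsilon>0$. From now on, the constants in $O(\cdot)$ are nonrandom and may depend on $\epsilon$. We take $n\ge n_0(\epsilon)$, where in particular $\abs{m_k-m}\le m/4$ for $k>n_0(\epsilon)$. Let
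\begin{gather*}
G_n=\{\min_jZ_{n,j}\ge2\epsilon,\ \abs{S_n-mn}\le mn/4\},\\
O_k=\{\min_jZ_{k,j}\ge\epsilon,\ mk/2\le S_k\le2mk\}.
\end{gather*}
A.s., for some rational $\epsilon$, the event $G_n$ occurs for all large $n$. So it suffices to bound the distance in \eqref{rate} by $O(n^{-t})$ on $G_n$.

Put $\tau=n$ off $G_n$. On $G_n$, let $\tau$ be the first $k>n$ such that $O_{k-1}$ or $J_k$ fails. We apply Lemma \ref{key} with
\begin{equation*}
Y_k=Z_k,\qquad v_k=\Phi_k(Z_k,S_k),\qquad s_k=\kappa/k,\qquad\delta_k=s_{k-1}-s_k.
\end{equation*}
On $\{\tau>k\}$ we have $\min_jZ_{k,j}\ge\epsilon/2$ and $S_k\le3mk$. So the conditions on $v_k$ and $s_k$ hold if $\kappa=\kappa(\epsilon)>0$ is small. Also, $\Lambda=\{\tau=\infty\}$ a.s. The moment assumption gives
\begin{equation}\label{trunc}
E(A_k^i\one_{J_k^c})=O(k^{i/2-1-t})\ \ (i=0,1,2),\qquad E(A_k^i\one_{J_k})=O(k^{i/2-1-t})\ \ (i=3,4).
\end{equation}

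We first estimate $P(\tau<\infty\mid\G_n)$ on $G_n$. By \eqref{trunc}, some $J_k$ with $k>n$ fails with probability $O(n^{-t})$. If $S_k\notin[mk/2,2mk]$, then $\abs{\sum_{n<l\le k}(\alpha_l-m_l)}>mk/4$. By the H\'ajek--R\'enyi inequality for martingales, this happens for some $k>n$ with conditional probability $O(1/n)$. Up to the first such $k$, \eqref{dec} splits $Z_k-Z_n$ into a martingale with conditional variance $O(1/n)$ and a process whose total variation has conditional mean $O(1/n)$. By Doob's and Markov's inequalities, some $Z_{k,j}$ falls below $\epsilon$ in that period with conditional probability $O(1/n)$. Altogether, $P(\tau<\infty\mid\G_n)=O(n^{-t})$.

Next we estimate $e_k$ and $r_k$. On $\{\tau>k-1\}\cap O_{k-1}$ we have $E_k(\cdot)=E(\,\cdot\,\one_{J_k}\mid\G_{k-1})$, and elsewhere $e_k=r_k=0$. On that event,
\begin{equation*}
y_k=\ell_k+O(A_k^2/k^2),\qquad\abs{y_k}+\abs{\ell_k}=O(A_k/k).
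\end{equation*}
The identity $\Phi_{k-1}(z,S)=\Psi(q^{(k)},z)/S^2+\Phi_k(z,S+m_k)$ shows that
\begin{equation*}
\eta_k=\Phi_k(Z_{k-1}+y_k,S_{k-1}+\alpha_k)-\Phi_k(Z_{k-1},S_{k-1}+m_k)-E(\ell_k\ell_k^T\mid\G_{k-1}).
\end{equation*}
For $S\ge m(k-1)/2$, a partial derivative of $\Phi_k$ of order at most $2$, with $i$ differentiations in $S$, is $O(k^{-1-i})$. By Taylor's formula,
\begin{equation*}
\eta_k=\nu_k-E(\ell_k\ell_k^T\mid\G_{k-1})+O\bigl((1+A_k)^2/k^3\bigr).
\end{equation*}
Here $\nu_k$ is linear in $(\ell_k,\alpha_k-m_k)$ with predictable coefficients, so $E(\nu_k\mid\G_{k-1})=0$, and $\nu_k=O((1+A_k)/k^2)$. In particular $\eta_k=O((1+A_k)/k^2)$ on $J_k$. Now \eqref{trunc} and $t\le1/2$ give
\begin{gather*}
E_ky_k=O(k^{-3/2-t}),\qquad E_k(y_ky_k^T+\eta_k)=O(k^{-2-t}),\\
E_k(\abs{y_k}^3+\abs{y_k}\abs{\eta_k})=O(k^{-5/2-t}),\qquad E_k(\abs{y_k}^4+\abs{\eta_k}^2+\delta_k^2)=O(k^{-3-t}).
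\end{gather*}
Hence $e_k=O(k^{-1-2t})$ and $r_k=O(k^{-1-t})$. Each of the three terms in the bound of Lemma \ref{key} is therefore $O(n^{-t})$, and \eqref{rate} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} G. Aletti, C. May and P. Secchi, A central limit theorem, and related results, for a two-color randomly reinforced urn, \emph{Adv. Appl. Probab.} 41 (2009), 829--844.

\bibitem{BC} M. Battiston and L. Cappello, Limit theorems for almost conditionally identically distributed random variables, arXiv:2611.28967 (2026).

\bibitem{BCPR} P. Berti, I. Crimaldi, L. Pratelli and P. Rigo, A central limit theorem and its applications to multicolor randomly reinforced urns, \emph{J. Appl. Probab.} 48 (2011), 527--546. Statements are numbered as in arXiv:0904.0932.

\bibitem{BD} D. Blackwell and L. Dubins, Merging of opinions with increasing information, \emph{Ann. Math. Statist.} 33 (1962), 882--886.

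\bibitem{C} I. Crimaldi, An almost sure conditional convergence result and an application to a generalized P\'olya urn, \emph{Int. Math. Forum} 4 (2009), 1139--1156.

\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020), 2494--2524; arXiv:1806.09087.

\bibitem{FJK} E. B. Fabes, D. S. Jerison and C. E. Kenig, Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure, \emph{Ann. of Math.} 119 (1984), 121--141.

\bibitem{FK} E. B. Fabes and C. E. Kenig, Examples of singular parabolic measures and singular transition probability densities, \emph{Duke Math. J.} 48 (1981), 845--856.

\bibitem{FY} E. Fong and A. Yiu, Asymptotics for parametric martingale posteriors, arXiv:2410.17692 (2024).

\bibitem{FNPRW} S. Fortini, K. Ng, S. Petrone, J. Rousseau and S. Wei, Uncertainty decomposition for Bayes-filtered transformers via Bayesian predictive inference, arXiv:2602.04596 (2026).

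\bibitem{RR} R. Ranga Rao, Relations between weak and uniform convergence of measures with applications, \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{RS} H. Robbins and D. Siegmund, A convergence theorem for non negative almost supermartingales and some applications, in \emph{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem{Z} L.-X. Zhang, A Gaussian process approximation for two-color randomly reinforced urns, \emph{Electron. J. Probab.} 19 (2014), no. 86; arXiv:1104.3392.

\bibitem{ZHCC} L.-X. Zhang, F. Hu, S. H. Cheung and W. S. Chan, Asymptotic properties of multicolor randomly reinforced P\'olya urns, \emph{Adv. Appl. Probab.} 46 (2014), 585--602.

\end{thebibliography}

\end{document}
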